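\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\title{\bf Entropy and the generalized covering radii of\\
linear, cyclic and Zetterberg codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t^{\rm th}$ generalized covering radius of a linear code is the
number of parity-check columns needed, in the worst case, to generate
$t$ syndromes at once. We show that, for every linear code over a fixed
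finite field, it is governed by an entropy form of the sphere-covering
bound applied to all supercodes. For redundancy $r$ and
$t/\log^2r\to\infty$, this bound is tight within a factor $4+o(1)$. If
the ordinary covering radius is $r^{o(1)}$, it is asymptotically exact
at almost all scales of $t$. For cyclic codes the bound is explicit.
When the zeros have order $q^{\Omega(r)}$, it gives the exact asymptotic
number of columns per syndrome, with no hypothesis on character sums.
For generalized Zetterberg codes of redundancy $2m$, we determine the
radii asymptotically within a factor $1.051$ for $t\le m$, and within an
additive constant for $t\ge(1+\varepsilon)m$. The main tool is a
dimension-free theorem on the entropy of random linear combinations,
which we derive from the polynomial Freiman--Ruzsa theorem.
\end{abstract}

\section{Introduction}

Let $C$ be an $[n,n-r]_q$ linear code with $r\ge1$, and let
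$h_1,\dots,h_n\in E=\F_q^r$ be the columns of a parity-check matrix. The
covering radius of $C$, a classical parameter \cite{CHLL}, is the number
of columns needed to generate one arbitrary syndrome. Elimelech, Firer
and Schwartz \cite{EFS} defined the \emph{generalized covering radius}
$\rho_t(C)$ as the least $\rho$ such that any $t$ syndromes lie in the
span of some $\rho$ columns. In their application, $\rho_t(C)/t$ is the
number of stored symbols read per linear query when queries are answered
in batches of $t$. In finite geometry the same problem appears as the
study of $(\rho,t)$-saturating sets \cite{AMNT}.

The optimal asymptotic rate of generalized covering codes was found by
Li, Shangguan and Wei \cite{LSW}. The radii of a \emph{given} code are
harder to control, and they have been studied one family at a time. For
the binary primitive $e$-error-correcting BCH code of length $2^m-1$,
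one has $et\le\rho_t\le et+e-1$ when $e\ge2$ and $t$ are fixed and $m$
is large. This is due to Xiong and Yip \cite{XY} for $e=2$, and to
Xiong, Yip and Zullo \cite{XYZ} in general; see also Belinsky and
Zabokritskiy \cite{BZ}. Melas codes were treated by Li and Xiong
\cite{LX}.

Our starting point is the work of Li, Li, Luo and Sun \cite{LLLS} on the
generalized Zetterberg code $\mathcal C_m(q)$. Its columns are the
$q^m+1$ elements of norm one in $\F_{q^{2m}}/\F_{q^m}$. They proved that
$\rho_t\le2t+1$ (assuming $m\ge2t+2$ if $q=2$), that $\rho_t\ge2t$ in a
range $t=O(\sqrt m)$, and that $\rho_t=t$ for $t\ge3m/2+3$. The passage
from $2t$ to $t$, which occupies most of the hierarchy, was left
undetermined.

These upper bounds rely on point counts on varieties attached to the
particular code. Yet in each case the leading term for small $t$ is the
one predicted by counting. In this paper we prove a general principle
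behind this agreement, and we use it to reach orders $t$ comparable to
the redundancy.

A \emph{random column} is a random variable with values in
$\{h_1,\dots,h_n\}$. Let $H$ denote entropy to base $q$. For $s>0$, put
\begin{equation}\label{eq:alpha}
 \alpha_s(C)=\min_X\ \max_{V<E}\ \frac{\codim V}{s+H(X\bmod V)},
\end{equation}
where $X$ runs over random columns and $V$ over proper subspaces. Also
put
\[
 \lambda=\ln(3r),\qquad \Delta(t)=t^{2/3}\lambda^{2/3}+\lambda^2 .
\]
Thus $\Delta(t)=o(t)$ whenever $t/\lambda^2\to\infty$. Our first result
applies to every linear code.

\begin{theorem}\label{thm:main}
There is a constant $c=c(q)$ such that the following hold for every
linear code $C$ over $\F_q$ of redundancy $r$, all $1\le t\le r$ and all
$s>0$.
\begin{enumerate}
\item[(i)] $\rho_t(C)\ge t\,\alpha_t(C)$.
\item[(ii)] $\rho_t(C)\le
\alpha_s(C)\bigl(\sqrt{t+c\Delta(t)}+\sqrt s\,\bigr)^2$.
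\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Fix $q$.
\begin{enumerate}
\item[(i)] If $t/\lambda^2\to\infty$, then
$t\alpha_t(C)\le\rho_t(C)\le(4+o(1))\,t\alpha_t(C)$.
\item[(ii)] For every $\varepsilon>0$, we have
$t\alpha_t(C)\le\rho_t(C)\le(1+\varepsilon)\,t\alpha_t(C)$ for all
$t\le r$ outside at most
$O_{q,\varepsilon}\bigl(\ln(2\rho_1(C))+\ln\lambda\bigr)$ of the
intervals $[2^i,2^{i+1})$.
\end{enumerate}
\end{corollary}

There are about $\log_2r$ such intervals, so the exceptions have
proportion $o(1)$ when $\rho_1(C)=r^{o(1)}$.

For cyclic codes the invariant can be read off from the generator
polynomial, and the condition on $t$ can be weakened. For a divisor $d$
of $x^n-1$, let $\ord(d)$ be the least $j\ge1$ with $d\mid x^j-1$.

\begin{theorem}\label{thm:cyclic}
Let $C$ be a cyclic code over $\F_q$ with generator polynomial $g$ of
degree $r$. Below, $d$ runs over the nonconstant monic divisors of $g$.
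\begin{enumerate}
\item[(i)] For every $s>0$,
$\displaystyle\alpha_s(C)=\max_d\frac{\deg d}{s+\log_q\ord(d)}$.
\item[(ii)] For $A\ge1$ and $\varepsilon>0$ there is
$t_0=t_0(q,A,\varepsilon)$ with the following property. If every zero of
$g$ has multiplicative order at least $q^{r/A}$, then
\[
 \frac{\alpha t}{1+At/r}\le\rho_t(C)\le(1+\varepsilon)\alpha t
 \quad(t_0\le t\le r),
 \qquad\text{where}\quad
 \alpha=\max_d\frac{\deg d}{\log_q\ord(d)}.
\]
\end{enumerate}
\end{theorem}

For fixed $q$ and $A$, part (ii) gives $\rho_t(C)=(\alpha+o(1))t$ as
$t\to\infty$ with $t=o(r)$. For example, the columns may form any
multiplicative subgroup of order $n\ge q^{r/A}$ that spans $\F_{q^r}$.
Then $\alpha=r/\log_qn$, so the sphere-covering bound is asymptotically
attained. This includes the subgroups with $n<q^{r/2}$, for which the
Weil bound is void.

When the Weil bound is available, we can follow the hierarchy through
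its whole range. Write $y^+=\max\{y,0\}$.

\begin{theorem}\label{thm:weil}
Fix $q$ and $A,B\ge1$, on which the implied constants depend, and put
$\mu=\log_qn$. Suppose that $r\le A\mu$ and that
$\bigl|\sum_i\psi(h_i)\bigr|\le B\sqrt n$ for every nontrivial additive
character $\psi$ of $E$. Let $1\le t\le r$.
\begin{enumerate}
\item[(i)] We have
\[
 (r-\mu-t)^+\frac{t}{\mu+t}\ \le\ \rho_t(C)-t\ \le\
 (r-\mu-t)^+\bigl(1-e^{-t/\mu}\bigr)
 +O\bigl(t^{3/4}\lambda^{1/2}+\lambda^2\bigr).
\]
\item[(ii)] If $t>r-\mu$, then
$\rho_t(C)=t+O\bigl(\mu/(t+\mu-r)\bigr)$.
\end{enumerate}
\end{theorem}

By Weil's estimates \cite[Chapter~5]{LN}, the hypotheses hold for binary
Melas codes and for binary primitive BCH codes of fixed designed
distance. For Zetterberg codes the result reads as follows.

\begin{corollary}\label{cor:zett}
Fix $q$. If $t\le m$ and $t\to\infty$, then
\[
 (1-o(1))\frac{2mt}{m+t}\le\rho_t(\mathcal C_m(q))
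 \le(1+o(1))\bigl(m-(m-t)e^{-t/m}\bigr),
\]
and the ratio of the two main terms is less than $1.051$. If
$m<t\le2m$, then $\rho_t(\mathcal C_m(q))=t+O(m/(t-m))$.
\end{corollary}

Thus $\rho_t/t$ falls from $2$ to $1$ as $t/m$ grows from $0$ to $1$.
For large $m$ and $t=\lfloor m/2\rfloor$, the radius lies between
$0.666m$ and $0.697m$, while $2t+1$ is about $m$. For fixed $t$, the
bounds of \cite{LLLS,LX,XYZ} remain sharper than ours on their families.
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\caption{Generalized covering radii over a fixed field $\F_q$}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Code & Condition & Radius & Ref.\\\midrule
Linear & $t/\lambda^2\to\infty$ & $t\alpha_t$ within a factor $4+o(1)$
 & Cor.~\ref{cor:all}(i)\\
Linear, $\rho_1=r^{o(1)}$ & almost all scales of $t$
 & $(1+o(1))t\alpha_t$ & Cor.~\ref{cor:all}(ii)\\
Cyclic, zeros of order $q^{\Omega(r)}$ & $t\to\infty$, $t=o(r)$
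 & $(\alpha+o(1))t$ & Thm.~\ref{thm:cyclic}\\
$\mathcal C_m(q)$ & $t\to\infty$, $t\le m$
 & $\frac{2mt}{m+t}$ within a factor $1.051$ & Cor.~\ref{cor:zett}\\
$\mathcal C_m(q)$ & $t\ge(1+\varepsilon)m$ & $t+O(1/\varepsilon)$
 & Cor.~\ref{cor:zett}\\
\bottomrule
\end{tabular}
\end{table}

Several ideas come from earlier work. Theorem~\ref{thm:main}(i) refines
the ball-covering bound of \cite{EFS}, and our reduction to typical
syndromes is a block form of the common-summand argument of
\cite{XY,LLLS}. The shape of Theorem~\ref{thm:main} parallels the
Kannan--Lov\'asz problem for lattices \cite{KL,RR}. Entropy conditions
indexed by subgroups are familiar for group codes \cite{CF}, where the
group is fixed and the block length grows. Here the block length must be
allowed to be far smaller than the dimension. For this we use the
polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao
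\cite{GGMT1,GGMT2}. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV}
applied that theorem to successive conditional entropies of Reed--Muller
codes, and its iteration on quotients appears in \cite{GMT}. Comparing
systems that differ by one column is the cavity method of statistical
physics.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:entropy}
proves the entropy theorem on which the upper bounds rest.
Sections~\ref{sec:linear}, \ref{sec:cyclic} and \ref{sec:weil} prove
Theorems~\ref{thm:main}, \ref{thm:cyclic} and \ref{thm:weil},
respectively. Section~\ref{sec:end} states what remains open.

\section{Preliminaries}\label{sec:prelim}

All random variables take finitely many values, and $I$ denotes mutual
information. We freely use the chain rule, the data processing
inequality, and the fact that conditioning does not increase entropy.
When a subspace $V$ is random, entropies of vectors modulo $V$ are
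always conditioned on data that determine $V$.

\subsection{Generalized covering radii}

For a subspace or a tuple $W$ of syndromes, let $\tau(W)$ be the least
number of columns whose span contains $W$. Then
$\rho_t(C)=\max_{w\in E^t}\tau(w)$. We use this formula for all
$t\ge1$, so that $\rho_t=r$ for $t\ge r$. The radii are nondecreasing
and subadditive in $t$, and $\min\{t,r\}\le\rho_t\le r$. We write
\[
 S(b,\ell)=\{w\in E^b:\tau(w)\le\ell\}.
\]
For $V\le E$, the images of the columns in $E/V$ form a parity-check
matrix of a supercode $C_V\supseteq C$ of redundancy $\codim V$.

\subsection{Entropy in quotient spaces}

Let $X$ be a random vector in a vector space $E$ over a finite field,
and measure entropy to the base equal to the size of that field. For
$\alpha>0$, put
\[
 \phi(V)=H(X\bmod V)-\frac{\codim V}{\alpha}.
\]
We call $X$ \emph{$\alpha$-spread} if $\phi(V)\ge0$ for every subspace
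$V$. When $E\ne0$, this forces $\alpha\ge1$.

\begin{lemma}\label{lem:submod}
For all subspaces $V$ and $V'$,
\[
 \phi(V\cap V')+\phi(V+V')\le\phi(V)+\phi(V').
\]
Moreover, $\phi$ has a minimizer that is invariant under every linear
automorphism preserving the law of $X$.
\end{lemma}

\begin{proof}
The class $X\bmod(V\cap V')$ carries the same information as the pair
$(X\bmod V,X\bmod V')$, and $X\bmod(V+V')$ is a function of either
entry. The inequality therefore follows from submodularity of entropy
and modularity of codimension. It shows that minimizers are closed under
intersection. The smallest minimizer is then unique, and hence
invariant.
\end{proof}

\subsection{The polynomial Freiman--Ruzsa theorem}

In this subsection and in Section~\ref{sec:entropy}, $E$ is a
finite-dimensional space over a prime field $\F_p$ and entropy is to
base $p$. The Ruzsa distance is
\[
 d[Y;Y']=H(\tilde Y-\tilde Y')-\tfrac12H(Y)-\tfrac12H(Y'),
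\]
where $\tilde Y,\tilde Y'$ are independent copies of $Y,Y'$. Let $U_V$
be uniform on $V$. We quote two results, valid for any $E$-valued random
variables $Y,Y'$.
\begin{enumerate}
\item[(a)] (\cite[Theorem~1.8]{GGMT1}, \cite[Theorem~1.3]{GGMT2}.) There
is a subspace $V$ with $2d[Y;U_V]\le K_0\,d[Y;Y']$, where $K_0$ depends
only on $p$.
\item[(b)] (Entropic Balog--Szemer\'edi--Gowers inequality,
\cite[Lemma~A.2]{GGMT1}.) If $Y,Y'$ are jointly distributed and
$S=Y+Y'$, then
\[
 \sum_z\Pr(S=z)\,d[(Y\mid S=z);(Y'\mid S=z)]
 \le3I(Y;Y')+2H(S)-H(Y)-H(Y').
\]
\end{enumerate}

\begin{lemma}\label{lem:pfr}
In the setting of (b), let $\gamma$ be $K_0$ times the right-hand side.
There is a subspace $V$, determined by $S$, such that
\[
 \EE\dim V\le H(Y\mid S)+\gamma,\qquad H(Y\bmod V\mid S)\le\gamma .
\]
\end{lemma}

\begin{proof}
For a fixed subspace $V$,
\[
 2d[Y;U_V]=2H(Y\bmod V)+\dim V-H(Y).
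\]
This is at least $\dim V-H(Y)$. It is also at least $H(Y\bmod V)$,
because $H(Y)\le H(Y\bmod V)+\dim V$. Now apply (a) conditionally on
each value of $S$, and average using (b).
\end{proof}

\section{The entropy of random linear combinations}\label{sec:entropy}

This section shows that about $\alpha b$ independent copies of an
$\alpha$-spread vector yield $b$ linear combinations of almost full
joint entropy. The bounds do not depend on the dimension.

\begin{theorem}\label{thm:entropy}
There is $c_0=c_0(p)$ with the following property. Let $X$ be
$\alpha$-spread in an $\F_p$-space $E$ of dimension $r\ge1$. Let $b\ge1$
be an integer, let $0<\eta<1$, and put $\Lambda=\ln(3\alpha b/\eta)$.
Suppose that
\[
 b\ge c_0\Lambda^2,\qquad
 \ell\ge\alpha\bigl(b+c_0\Lambda\sqrt b\bigr)-1 .
\]
Let $\mathbf X\in E^\ell$ consist of independent copies of $X$, and let
$G$ be an independent uniform $b\times\ell$ matrix over $\F_p$. Then
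\[
 H(G\mathbf X\mid G)\ge(b-\eta)r .
\]
\end{theorem}

We first show that, given the earlier combinations, a new one is almost
confined to a coset of a subspace whose dimension is close to its
entropy. We then show that an additional copy of $X$ contributes its
entropy modulo that subspace.

\subsection{Finding a subspace}

Let $T:\F_p^\ell\to E$ be a random linear map with an arbitrary law. Let
$v_1,v_2,\dots$ be independent uniform vectors of $\F_p^\ell$,
independent of $T$. Put
\[
 Z_i=Tv_i,\qquad O_i=(v_i,Z_i),\qquad
 a_i=H(Z_{i+1}\mid v_{i+1},O_{\le i})\quad(i\ge0),
\]
where $O_{\le i}=(O_1,\dots,O_i)$. The $O_i$ are exchangeable, so
$a_0\ge a_1\ge\dots\ge0$. For a subspace $V$ determined by $O_{\le u}$,
define
\[
 R_u(V)=H(Z_{u+1}\bmod V\mid v_{u+1},O_{\le u}).
\]
For the same reason, $R_{u+1}(V)\le R_u(V)$.

\begin{lemma}\label{lem:step}
Let $K=6K_0+1$. Some subspace $V$ determined by $O_{\le2}$ satisfies
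\[
 \EE\dim V\le a_0+K(a_0-a_2),\qquad R_2(V)\le K(a_0-a_2).
\]
\end{lemma}

\begin{proof}
For each value of $(v_1,v_2)$, apply Lemma~\ref{lem:pfr} to
\[
 Y=Tv_2,\qquad Y'=T(v_1-v_2),\qquad S=Tv_1 .
\]
Any two of $v_2$, $v_1-v_2$ and $v_1$ are independent and uniform.
Hence, conditionally on $(v_1,v_2)$, the variables $Y,Y',S$ each have
entropy $a_0$, while $I(Y;Y')=a_0-a_1$ and $H(Y\mid S)=a_1$. After
averaging, we obtain $V$ determined by $(O_1,v_2)$ with
\[
 \EE\dim V\le a_1+\gamma,\qquad H(\bar Z_2\mid O_1,v_2)\le\gamma,
 \qquad \gamma=3K_0(a_0-a_1).
\]
Here a bar denotes reduction modulo $V$.

We must show that the same subspace works for the fresh vector $v_3$. In
the rest of the proof, all entropies are conditioned on $(O_1,v_2,v_3)$.
Put $S'=Z_2+Z_3=T(v_2+v_3)$. Then $H(S')=a_1$, $H(Z_2\mid Z_3)=a_2$ and
$H(\bar Z_2)\le\gamma$. Therefore
\begin{align*}
 a_1=H(\bar S')+H(S'\mid\bar S')
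 &\ge H(\bar S'\mid\bar Z_2)+H(S'\mid Z_3,\bar Z_2)\\
 &=H(\bar Z_3\mid\bar Z_2)+H(Z_2\mid Z_3,\bar Z_2)\\
 &\ge\bigl(H(\bar Z_3)-\gamma\bigr)+(a_2-\gamma).
\end{align*}
It follows that
$R_2(V)\le H(\bar Z_3)\le a_1-a_2+2\gamma\le K(a_0-a_2)$.
\end{proof}

The inequalities of Lemma~\ref{lem:step} are linear in the entropies.
The lemma therefore also holds conditionally on any side information
$\mathcal Y$ such that $(T,\mathcal Y)$ is independent of the vectors
$v_i$ being used. One applies it to each conditional law and averages.
This lets us reduce $R_u(V)$ geometrically at little cost in dimension.

\begin{proposition}\label{prop:subspace}
Let $M=\lceil2K\rceil$. For integers $t,j\ge0$, put $k=2+2Mj$ and
$\delta=a_t-a_{t+2}$. Some subspace $V$ determined by $O_{\le t+k}$
satisfies
\[
 \EE\dim V\le a_t+(4-3\cdot2^{-j})K\delta,\qquad
 R_{t+k}(V)\le2^{-j}K\delta .
\]
\end{proposition}

\begin{proof}
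For $j=0$, apply Lemma~\ref{lem:step} conditionally on $O_{\le t}$.
Suppose that $V$ works for $j$, and put $u=t+k$ and $R=R_u(V)$. Write
$\bar Z_i=Z_i\bmod V$ and $\bar O_i=(v_i,\bar Z_i)$. For $i\ge0$, put
\[
 \mathcal Y_i=(O_{\le u},\bar O_{u+1},\dots,\bar O_{u+i}),\qquad
 \bar a_i=H(\bar Z_{u+i+1}\mid v_{u+i+1},\mathcal Y_i).
\]
Since $R=\bar a_0\ge\bar a_1\ge\dots\ge0$, there is
$i\in\{0,2,\dots,2M-2\}$ with $\bar a_i-\bar a_{i+2}\le R/(2K)$.

Apply Lemma~\ref{lem:step} to the map $T\bmod V$, conditionally on
$\mathcal Y_i$. This gives $V'\supseteq V$, determined by
$\mathcal Y_{i+2}$, such that
\[
 \EE\dim(V'/V)\le\tfrac32R,\qquad
 H(Z_{u+i+3}\bmod V'\mid v_{u+i+3},\mathcal Y_{i+2})\le\tfrac12R .
\]
As $O_{\le u+i+2}$ determines $\mathcal Y_{i+2}$, we have
$R_{u+2M}(V')\le R_{u+i+2}(V')\le R/2$. Since $R\le2^{-j}K\delta$, the
subspace $V'$ works for $j+1$.
\end{proof}

\subsection{Adding a column}

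\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For arbitrary $t,\ell\ge0$, let $G$ be the $t\times\ell$ matrix with
rows $v_1,\dots,v_t$, and define the entropy deficit
\[
 F(t,\ell)=rt-H(G\mathbf X\mid G).
\]
We use the preceding notation with $Tv=\sum_jv(j)X_j$, where
$\mathbf X=(X_1,\dots,X_\ell)$. For fixed $\ell$, the chain rule gives
\[
 D(t):=F(t+1,\ell)-F(t,\ell)=r-a_t\ge0 .
\]
Put
\[
 \theta=b^{-1/2},\qquad j=\lceil\log_2(\alpha/\theta)\rceil,\qquad
 k=2+2Mj,\qquad\kappa=k+1+20K .
\]
Then $\kappa\le c_1\Lambda$ for some $c_1=c_1(p)$. By taking $c_0$
large, we may assume that $\theta\le1/4$ and $c_1\Lambda\theta\le1/2$.

\smallskip\noindent\emph{Step 1: the effect of one column.}
Let $u\ge0$, and let $G$ have $u+1$ rows. Adjoining a uniform column
$y\in\F_p^{u+1}$ replaces $G\mathbf X$ by $G\mathbf X+yX$, where $X$ is
a new independent copy. If $y=0$, nothing changes. If $y\ne0$, multiply
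by an invertible matrix that takes $y$ to the last unit vector. This
preserves both the entropy and the law of $G$, and now only $Z_{u+1}$ is
changed, to $Z_{u+1}+X$. With $\cG=(v_{u+1},O_{\le u})$, we obtain
\begin{equation}\label{eq:cavity}
 F(u+1,\ell)-F(u+1,\ell+1)=(1-p^{-u-1})J_u,
\end{equation}
where
\[
 J_u=H(Z_{u+1}+X\mid\cG)-H(Z_{u+1}\mid\cG)
 =I(X;Z_{u+1}+X\mid\cG)\ge0 .
\]
In particular, $F$ is nonincreasing in $\ell$.

Take $u=t+k$, and let $V$ and $\delta=D(t+2)-D(t)$ be as in
Proposition~\ref{prop:subspace}. The subspace $V$ is determined by
$\cG$, and $X$ is independent of $(\cG,Z_{u+1})$. Reducing modulo $V$
and using data processing, we get
\[
 J_u\ge H(\bar Z_{u+1}+\bar X\mid\cG)-H(\bar Z_{u+1}\mid\cG)
 \ge H(\bar X\mid\cG)-R_u(V).
\]
Since $X$ is $\alpha$-spread, $H(\bar X\mid\cG)\ge(r-\EE\dim V)/\alpha$.
Also $R_u(V)\le K\delta/\alpha$ by the choice of $j$. Hence
\begin{equation}\label{eq:drift}
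 \alpha J_{t+k}\ge D(t)-5K\bigl(D(t+2)-D(t)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: summing over $t$.}
Put $z=1-\theta$ and $\Phi_\ell=\sum_{t\ge0}z^tF(t,\ell)$. The series
converges because $0\le F(t,\ell)\le rt$. Since $F(0,\ell)=0$,
\[
 \Sigma:=\sum_{t\ge0}z^tD(t)=\frac{\theta}{z}\Phi_\ell,\qquad
 \sum_{t\ge0}z^t\bigl(D(t+2)-D(t)\bigr)
 \le(z^{-2}-1)\Sigma\le4\theta\Sigma .
\]
For $u\ge k$ we have $1-p^{-u-1}\ge z$. Discarding the nonnegative terms
with $u<k$ in \eqref{eq:cavity} and using \eqref{eq:drift}, we find
\[
 \Phi_\ell-\Phi_{\ell+1}\ge\sum_{t\ge0}z^{t+k+2}J_{t+k}
 \ge z^{k+1}(1-20K\theta)\frac\theta\alpha\Phi_\ell
 \ge(1-\kappa\theta)\frac\theta\alpha\Phi_\ell .
\]
Now $\Phi_0=r\sum_ttz^t\le r\theta^{-2}=rb$, and
$-\ln z\le\theta+\theta^2$. Therefore
\[
 F(b,\ell)\le z^{-b}\Phi_\ell\le
 rb\exp\Bigl(\theta(1+\theta)b-\theta(1-\kappa\theta)\frac\ell\alpha\Bigr).
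\]
Since $\ln(b/\eta)\le\Lambda$, the right-hand side is at most $\eta r$
whenever
\[
 \frac\ell\alpha\ge\frac{b+\sqrt b+\Lambda\sqrt b}{1-\kappa\theta}.
\]
As $\Lambda\ge1$ and $\kappa\theta\le c_1\Lambda/\sqrt b\le1/2$, the
last fraction is at most $b+(4+2c_1)\Lambda\sqrt b$. The hypothesis on
$\ell$ therefore suffices when $c_0\ge5+2c_1$.
\end{proof}

\section{Upper and lower bounds for all linear codes}\label{sec:linear}

We return to codes over $\F_q$, of characteristic $p$, and to entropy in
base $q$. The lower bound is a counting argument. For the upper bound we
cover most tuples of syndromes, then all tuples, and finally remove the
assumption that a spread random column exists.

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\rho=\rho_t(C)$, and let $w$ be uniform in $E^t$. As functions of
$w$, choose columns $Y_1,\dots,Y_\rho$ and a $t\times\rho$ coefficient
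matrix expressing $w$ in terms of them. Let $X=Y_J$, where $J$ is an
independent uniform index. For every subspace $V$, the tuple $w\bmod V$
is determined by the coefficient matrix and the classes $Y_j\bmod V$.
Hence, by concavity of entropy,
\[
 t\codim V\le t\rho+\sum_{j=1}^\rho H(Y_j\bmod V)
 \le\rho\bigl(t+H(X\bmod V)\bigr).
\]
Using this $X$ in \eqref{eq:alpha} gives $\alpha_t(C)\le\rho/t$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:dense}
Suppose that $C$ has an $\alpha$-spread random column $X$. If
$b,\eta,\ell$ satisfy the conditions of Theorem~\ref{thm:entropy}, then
$S(b,\ell)$ has density at least $q^{-\eta r}$ in $E^b$.
\end{proposition}

\begin{proof}
Let $\zeta$ be uniform in $\F_q^*$ and independent of $X$. For an
$\F_q$-subspace $V$,
\[
 H(\zeta X\bmod V)\ge H(\zeta X\bmod V\mid\zeta)=H(X\bmod V).
\]
Regard $E$ as an $\F_p$-space. On $\F_q$-subspaces, this multiplies
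entropies and codimensions by the same factor. The law of $\zeta X$ is
invariant under $\F_q^*$. By Lemma~\ref{lem:submod}, its function $\phi$
on $\F_p$-subspaces is minimized at an $\F_q$-subspace. Thus $\zeta X$
is $\alpha$-spread over $\F_p$.

Apply Theorem~\ref{thm:entropy} to $\zeta X$. The resulting tuple
$G\mathbf X$ always lies in $S(b,\ell)$, so
$|S(b,\ell)|\ge|E|^{b-\eta}$.
\end{proof}

\begin{lemma}\label{lem:common}
If $S(b,\ell)$ has density greater than $1-1/(N+1)$ in $E^b$, then
$\rho_{Nb}(C)\le(N+1)\ell$.
\end{lemma}

\begin{proof}
Split a tuple in $E^{Nb}$ into blocks $w_1,\dots,w_N\in E^b$. By the
union bound, there is $z\in E^b$ such that $z,z+w_1,\dots,z+w_N$ all lie
in $S(b,\ell)$. The columns covering these $N+1$ tuples cover every
$w_i$.
\end{proof}

\begin{proposition}\label{prop:spread}
There is $c=c(q)$ such that, if $C$ has an $\alpha$-spread random
column, then $\rho_t(C)\le\alpha(t+c\Delta(t))$ for all $t\ge1$.
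\end{proposition}

\begin{proof}
Let $b=\lceil t^{2/3}\lambda^{2/3}+c_2\lambda^2\rceil$, where
$c_2=c_2(q)\ge1$ is large. Thus $b=O(\Delta(t))$. If one of $\alpha,t,b$
is at least $r$, the bound $\rho_t\le r$ suffices.

Otherwise take $\eta=1/(3r^2\ln q)$. Then
$\Lambda\le\ln(9r^4\ln q)=O(\lambda)$, so $b\ge c_0\Lambda^2$ for a
suitable $c_2$. By Proposition~\ref{prop:dense}, there is
$\ell\le\alpha(b+O(\lambda\sqrt b))$ such that $S(b,\ell)$ has density
at least $e^{-1/(3r)}\ge1-1/(3r)$. Lemma~\ref{lem:common} applies with
$N=\lceil t/b\rceil\le r$ and gives
\[
 \rho_t(C)\le\Bigl(\frac tb+2\Bigr)\ell
 \le\alpha\Bigl(t+O\Bigl(\frac{t\lambda}{\sqrt b}+b\Bigr)\Bigr).
\]
Finally, $t\lambda/\sqrt b\le t^{2/3}\lambda^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $\alpha_s=\alpha_s(C)$, and let $X$ attain the minimum in
\eqref{eq:alpha}. Fix $\gamma>0$, and define $\phi$ using
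$\alpha=(1+\gamma)\alpha_s$. Let $V_0$ minimize $\phi$, and put
$k=\codim V_0$. Since $\phi(V_0)\le\phi(E)=0$,
\[
 \frac{k}{\alpha_s}-s\le H(X\bmod V_0)\le\frac{k}{(1+\gamma)\alpha_s}.
\]
Hence $k\le(1+1/\gamma)s\alpha_s$.

Choose $k$ columns whose span $L$ is a complement of $V_0$. If
$V\supseteq L$, then $V+V_0=E$, and Lemma~\ref{lem:submod} gives
\[
 \phi(V)\ge\phi(V\cap V_0)+\phi(E)-\phi(V_0)\ge0 .
\]
Thus $X\bmod L$ is an $\alpha$-spread random column of $C_L$. Put
$t^*=t+c\Delta(t)$. The redundancy of $C_L$ is at most $r$, so
Proposition~\ref{prop:spread} gives $\rho_t(C_L)\le\alpha t^*$; this is
trivial if $L=E$. Therefore
\[
 \rho_t(C)\le k+\rho_t(C_L)
 \le\alpha_s\bigl((1+1/\gamma)s+(1+\gamma)t^*\bigr).
\]
The choice $\gamma=\sqrt{s/t^*}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For (i), take $s=t$. For (ii), choose $\eta>0$ with
$(1+2\eta)^2(1+\eta)\le1+\varepsilon$, and an integer $J\ge1$ with
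$2^{-J}\le\eta^2$. After discarding the first
$O_{q,\varepsilon}(1+\ln\lambda)$ indices $i$, we have $i\ge J$ and
$c\Delta(t)\le\eta t$ for all $t\in[2^i,2^{i+1})$.
Theorem~\ref{thm:main}(ii) then gives
\[
 \rho_t\le(1+2\eta)^2\,t\,\alpha_{2^{i-J}} .
\]
The function $s\mapsto\alpha_s$ is nonincreasing. We have
$\alpha_1\le\rho_1$ by Theorem~\ref{thm:main}(i), and
$\alpha_{2r}\ge1/3$ by taking $V=0$. Telescoping gives
\[
 \sum_{J\le i\le\log_2r}\ln\frac{\alpha_{2^{i-J}}}{\alpha_{2^{i+1}}}
 \le(J+1)\ln(3\rho_1).
\]
So, apart from $O_\varepsilon(\ln(2\rho_1))$ further indices,
$\alpha_{2^{i-J}}\le(1+\eta)\alpha_{2^{i+1}}\le(1+\eta)\alpha_t$.
\end{proof}

\begin{remark}
The term $\lambda^2$ in $\Delta(t)$ cannot be replaced by $o(\log r)$.
Let $q=2$ and $r=2^k-1$, and index the coordinates of $E$ by the nonzero
$v\in\F_2^k$. Take as columns all vectors supported in one of the sets
$B_a=\{v:a\cdot v=1\}$, where $a\in\F_2^k$. Choose $a$ uniformly, and
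then choose $X$ uniformly among the vectors supported in $B_a$. Every
quotient of $E$ has a basis of images of unit vectors, and on average
half of these are indexed by $B_a$. Hence $X$ is $2$-spread and
$\alpha_s\le2$ for all $s$. However, fewer than $k$ sets $B_a$ never
cover all coordinates, so $\rho_1\ge k$.
\end{remark}

\section{Cyclic codes}\label{sec:cyclic}

Identify $E$ with $\F_q[x]/(g)$ and the columns with
$1,x,\dots,x^{n-1}$. Multiplication by $x$ permutes the columns, and its
invariant subspaces are the ideals $(d)$ with $d\mid g$. The ideal $(d)$
has codimension $\deg d$. Modulo $(d)$, the columns take exactly
$\ord(d)$ values, each equally often.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}(i)]
Let $a$ be the stated maximum. Every random column has entropy at most
$\log_q\ord(d)$ modulo $(d)$, so $\alpha_s(C)\ge a$.

Conversely, let $X=x^i$ with $i$ uniform, and define $\phi$ with
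parameter $a$. By Lemma~\ref{lem:submod}, $\phi$ is minimized at an
ideal $(d)$, where its value is $\log_q\ord(d)-(\deg d)/a\ge-s$. Hence
$\codim V\le a(s+H(X\bmod V))$ for all $V$, and $\alpha_s(C)\le a$.
\end{proof}

For part (ii), the block size must not depend on $r$. In that case
Proposition~\ref{prop:dense} gives only density $q^{-\eta r}$. The
cyclic symmetry will raise this density to nearly one.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}(ii)]
Let $n_0\ge q^{r/A}$ be the least order of a zero of $g$. Since
$\log_q\ord(d)\ge r/A$ for every $d$, the lower bound follows from part
(i) and Theorem~\ref{thm:main}(i). The proof of part (i), with $s=0$,
shows that the uniform random column is $\alpha$-spread. Also
$\alpha\le A$.

Put $N=\lceil1/\varepsilon\rceil$ and $\eta=1/(2A(N+1))$. Fix
$b=b(q,A,\varepsilon)$ so large that $\Lambda'=\ln(3Ab/\eta)$ satisfies
$b\ge c_0\Lambda'^2$ and $c_0\Lambda'\le\varepsilon\sqrt b$. Put
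$\ell=\lfloor(1+\varepsilon)\alpha b\rfloor$. By
Proposition~\ref{prop:dense}, the set $S=S(b,\ell)$ has density
\[
 \sigma\ge q^{-\eta r}\ge n_0^{-1/(2N+2)} .
\]

For an additive character $\psi$ of $E^b$, let $\nu(\psi)$ be its
average over $S$. Parseval's identity gives
$\sum_\psi|\nu(\psi)|^2=1/\sigma$. Since $xS=S$, the function $\nu$ is
constant on the orbits of multiplication by $x$. If $x^j$, with
$j\ge1$, fixes a nontrivial character, then $x^j-1$ is not a unit of
$E$. It then shares a zero with $g$, so $j\ge n_0$. Consequently,
\[
 |\nu(\psi)|^2\le\frac1{\sigma n_0}\qquad(\psi\ne1).
\]

Let $w_0,\dots,w_N$ be independent and uniform in $S$, and put
\[
 y=(w_1-w_0,\dots,w_N-w_0)\in E^{Nb}.
\]
By Parseval's identity, $|E|^{Nb}$ times the collision probability of
$y$ equals
\[
 \sum_{\psi_0\psi_1\cdots\psi_N=1}\ \prod_{i=0}^N|\nu(\psi_i)|^2
 \le1+\frac{N+1}{\sigma n_0}\,\sigma^{-N}\le1+\frac{N+1}{\sqrt{n_0}} .
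\]
For the first inequality, choose an index with $\psi_i\ne1$, bound that
factor, and sum freely over the other $N$ characters. By the
Cauchy--Schwarz inequality, the support of $y$ has density at least
$1-(N+1)/\sqrt{n_0}$. This support lies in $S(Nb,(N+1)\ell)$.

Since $n_0\ge q^{t_0/A}$, a large choice of $t_0$ ensures that
$\sqrt{n_0}>(N+1)^2$. Lemma~\ref{lem:common} now gives
\[
 \rho_{N^2b}(C)\le(N+1)^2\ell\le(1+\varepsilon)^3\alpha N^2b .
\]
By subadditivity, $\rho_t(C)\le(1+\varepsilon)^4\alpha t$ for all
$t\ge N^2b/\varepsilon$. Rescaling $\varepsilon$ finishes the proof.
\end{proof}

\section{The full hierarchy of Zetterberg and related codes}
\label{sec:weil}

Assume the hypotheses of Theorem~\ref{thm:weil}. Let $X=h_i$ with $i$
uniform, and put $\beta=\log_q(1+B^2)$. If $\codim V=k$, then Parseval's
identity bounds the collision probability of $X\bmod V$ by
$q^{-k}+B^2/n$. Hence
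\begin{equation}\label{eq:quot}
 H(X\bmod V)\ge\min\{k,\mu\}-\beta .
\end{equation}
Applying this to the subspaces containing $V$, we get
$\alpha_\beta(C_V)\le\max\{1,k/\mu\}\le A$ for $k\ge1$.
Theorem~\ref{thm:main}(ii), with $s=\beta$, therefore yields
\begin{equation}\label{eq:block}
 \rho_b(C_V)\le b+\frac b\mu(k-\mu)^++O(\Delta(b))\qquad(b\ge1).
\end{equation}
The cases $b>k$ are trivial.

\subsection{Covering modulo the remaining targets}

We cover a subspace in small pieces. Each piece is treated modulo the
columns already chosen and modulo the pieces still to come. This makes
the quotient smaller, and the cost in \eqref{eq:block} falls
accordingly.

\begin{proof}[Proof of Theorem~\ref{thm:weil}(i)]
Taking $V=0$ in \eqref{eq:alpha} and using Theorem~\ref{thm:main}(i), we
have $\rho_t\ge rt/(\mu+t)$. Together with $\rho_t\ge t$, this is the
lower bound.

For the upper bound, put
$b=\lceil t^{3/4}\lambda^{1/2}+\lambda^2\rceil$ and
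$N=\lceil t/b\rceil$. If $b>\mu$, then $\rho_t\le r\le Ab$ suffices, so
assume that $b\le\mu$. Let $\dim W=t$, and choose subspaces
\[
 W=W_0\supseteq W_1\supseteq\dots\supseteq W_N=0,\qquad
 \dim(W_{i-1}/W_i)\le b .
\]
We construct subspaces $0=L_0\subseteq\dots\subseteq L_N$, each spanned
by columns, with $W\subseteq L_i+W_i$. Put
\[
 y_i=\codim(L_i+W_i)-\mu,\qquad\text{so that}\quad y_0=r-\mu-t .
\]

Given $L_{i-1}$, let $V=L_{i-1}+W_i$. The image of $W_{i-1}$ in $E/V$
has some dimension $b'\le b$, and $\codim V=\mu+y_{i-1}+b'$. By
\eqref{eq:block}, this image can be covered by at most
\[
 b'+\frac b\mu\,y_{i-1}^++\omega
\]
columns, where $\omega=b^2/\mu+O(\Delta(b))$. Adjoin these columns to
$L_{i-1}$ to obtain $L_i$. Then
$L_i+W_i\supseteq L_{i-1}+W_{i-1}\supseteq W$, and
\[
 y_i\ge f(y_{i-1})-\omega,\qquad f(y)=y-\frac b\mu\,y^+ .
\]
The function $f$ is nondecreasing and $1$-Lipschitz. Iterating, we get
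\[
 y_N\ge y_0-y_0^+\bigl(1-(1-b/\mu)^N\bigr)-N\omega .
\]
Since $W\subseteq L_N$,
\[
 \tau(W)\le\dim L_N=r-\mu-y_N
 \le t+y_0^+\bigl(1-(1-b/\mu)^N\bigr)+N\omega .
\]

It remains to estimate the errors. As $Nb\le t+b=O(\mu)$,
\[
 (1-b/\mu)^N\ge e^{-Nb/\mu}-N(b/\mu)^2\ge e^{-t/\mu}-O(b/\mu).
\]
Also $y_0^+=O(\mu)$ and $Nb^2/\mu=O(b)$. Finally, $b\ge\lambda^2$ gives
$\Delta(b)\le2b^{2/3}\lambda^{2/3}\le2b$, so
\[
 N\Delta(b)\le2tb^{-1/3}\lambda^{2/3}+2b=O(b).
\]
Hence $\tau(W)\le t+y_0^+(1-e^{-t/\mu})+O(b)$, as required.
\end{proof}

\subsection{Large orders}

When $t>r-\mu$, a typical coset of $W$ contains many columns, and their
differences lie in $W$. This gives a smaller error term.

\begin{proof}[Proof of Theorem~\ref{thm:weil}(ii)]
Put $u=t+\mu-r$, so that $0<u\le\mu$. If $u<2\beta$, the bound
$\rho_t\le r$ suffices. Assume that $u\ge2\beta$, and let $\dim W=t$.

For a subspace $L$ spanned by columns, put $V=L+W$ and
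$\delta=\dim(V/L)$. Then $k=\codim V\le\mu-u$, and \eqref{eq:quot} gives
\[
 H(X\bmod L\mid X\bmod V)\ge\min\{k+\delta,\mu\}-\beta-k
 \ge\min\{\delta,u\}-\beta .
\]
So the columns in some coset of $V$ take at least
$q^{\min\{\delta,u\}-\beta}$ values modulo $L$. Adjoin all these columns
to $L$, obtaining $L'$. Then $\dim(L'+W)\le\dim V+1$. The differences of
the new columns lie in $L'\cap V$, so the new value of $\delta$ is
\[
 \dim\bigl(V/(L'\cap V)\bigr)\le\delta-\min\{\delta,u\}+\beta .
\]
Thus $\delta$ falls by at least $u/2$ if $\delta>u$, and it falls to at
most $\beta$ otherwise. Starting from $L=0$, we reach $\delta\le\beta$
within $2t/u+2$ steps. At that point $\dim L\le t+2t/u+2$, and therefore
\[
 \tau(W)\le t+2t/u+2+\beta\rho_1(C).
\]

We check that $\rho_1(C)=O(1)$. If $n<B^4$, then $\rho_1\le n<B^4$.
Otherwise $|\EE\psi(X)|\le n^{-1/4}$ for $\psi\ne1$. By Fourier
inversion, a sum of $j$ independent copies of $X$ takes each value with
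probability at least $q^{-r}(1-n^{A-j/4})$. This is positive for $j>4A$.
Since $t\le A\mu$ and $u\le\mu$, we conclude that
$\tau(W)\le t+O(\mu/u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zett}]
Here $r=2m$ and $\mu=\log_q(q^m+1)$, so $m<\mu=m+O(2^{-m})$. The
nontrivial character sums over the norm-one group are, up to sign,
Kloosterman sums, and have modulus at most $2q^{m/2}$
\cite[Section~4]{LLLS}. Thus Theorem~\ref{thm:weil} applies with
$A=B=2$. It gives the lower bound, the assertion for $t>m$, and the
upper bound for $\ln^3m\le t\le m$.

If $t<\ln^3m$, then $m-(m-t)e^{-t/m}=(2-o(1))t$. In this range we use
Theorem~\ref{thm:cyclic}(ii). The generator polynomial is irreducible of
degree $2m$ and order $q^m+1$, so $\alpha<2$ and
$\rho_t\le(2+o(1))t$.

Finally, put $x=t/m\in(0,1]$ and $y=2+x$. Since $e^{-x}\ge(2-x)/(2+x)$,
the ratio of the main terms is at most
\[
 \frac{(1+x)(4-x)}{2(2+x)}=\frac12\Bigl(7-y-\frac6y\Bigr)
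 \le\frac{7-2\sqrt6}{2}<1.051 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:end}

We have shown that counting in quotients of the syndrome space
determines the generalized covering radii of every linear code up to a
factor $4+o(1)$, once $t/\log^2r\to\infty$. For cyclic codes with zeros
of large order, it gives the exact asymptotic cost per syndrome. For
generalized Zetterberg codes, the cost per syndrome falls to $1+o(1)$ at
$t\sim m$, well before the strong blocking range of \cite{LLLS}.

Two gaps remain. First, we have not found the exact asymptotic value of
$\rho_t(\mathcal C_m(q))$ when $t/m$ tends to a limit strictly between
$0$ and $1$. The upper bound covers the targets one block at a time, and
so it uses only part of the freedom in the coefficient matrix. We do not
know whether $2mt/(m+t)$ is attained. Second, the term $\lambda^2$ in
Theorem~\ref{thm:main} is only known to be necessary up to a factor
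$\lambda$.

\end{document}
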